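\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varepsilon}

\begin{document}

\title[A short construction of segregated solutions]
{A short construction of segregated vector solutions for linearly
coupled Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lin and Peng showed that two or three cubic Schr\"odinger equations in
$\R^3$, coupled linearly through a small constant $\va>0$, have
segregated solutions in which two components carry $\ell$ positive
bumps each, for every $\ell\ge2$. We give a short proof. The cubic term
is shared among the bumps so that each bump satisfies an equation of its
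own. The construction then consists of one contraction argument near
the ground state and the intermediate value theorem. It also gives an
exact rotational symmetry between the two components and locates the
bumps up to a bounded error.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
-\Delta u_c+u_c=u_c^3-\va\sum\limits_{c'\ne c}u_{c'},\qquad& x\in\R^3,\\[2mm]
u_c\in H^1(\R^3),\quad c=1,\dots,N,
\end{array}
\right.
\end{equation}
where $\va$ is a small parameter. Its solutions are standing waves of a
model for light pulses in a fiber coupler with $N$ cores, and $\va$
measures the exchange between the cores; see \cite{AA}.

For cubic coupling, segregated solutions with many bumps were found by
Peng and Wang \cite{PW} and by Pistoia and Vaira \cite{PV}. These works
place the bumps on regular polygons, as Wei and Yan \cite{WY} had done
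for one equation. Linearly coupled systems with variable coefficients
are studied in \cite{ACeR,WaY}. For \eqref{eq} with $N=2$ and small
$\va<0$, Ambrosetti, Colorado and Ruiz \cite{ACR} obtained solutions
with several bumps in one component and a negative peak in the other.
The case of small $\va>0$ was treated by Lin and Peng \cite{LP}, who
found solutions with positive bumps on two interlaced polygons. Their
proof, the only one we know of, uses two successive reductions and a
delicate study of a reduced energy. Our aim is to obtain their two
theorems by a simpler argument.

We first fix some notation. Let $U\in H^1(\R^3)$ be the positive radial
solution of $-\Delta U+U=U^3$. We use two classical facts about it (see
\cite{GNN,K,W} and \cite{CGNT}):
\begin{equation}\label{U}
U+|\nabla U|\le Ce^{-|x|},\qquad
\ker_{H^2}(-\Delta+1-3U^2)=\mathrm{span}\{\partial_1U,\partial_2U,\partial_3U\}.
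\end{equation}
Given an integer $\ell\ge2$, let $T$ be the rotation through $\pi/\ell$
about the $x_3$-axis, and put
\begin{equation}\label{points}
x^j=T^{2j-2}(r,0,0),\qquad y^j=T^{2j-1}(\rho,0,0),\qquad j=1,\dots,\ell,
\end{equation}
$$
m=2\sin\frac\pi\ell,\qquad
n=2\sin\frac\pi{2\ell}=\sqrt{2\Bigl(1-\cos\frac\pi\ell\Bigr)}.
$$
Then $m>n$. If $\rho=r$, then $|x^1-x^2|=mr$ and $|x^1-y^1|=nr$. We write
$f^\va\sim g^\va$ when
$\|f^\va-g^\va\|_{H^1}+\|f^\va-g^\va\|_{L^\infty}\to0$ as $\va\to0^+$.

For two equations the result reads as follows.

\begin{theorem}\label{main}
Let $N=2$ and $\ell\ge2$. For all sufficiently small $\va>0$, system
\eqref{eq} has a solution $(u^\va,v^\va)$ such that
\begin{equation}\label{shape}
u^\va\sim\sum_{j=1}^\ell U(\cdot-x^j),\qquad
v^\va\sim\sum_{j=1}^\ell U(\cdot-y^j),\qquad
u^\va(x)\equiv v^\va(Tx),
\end{equation}
where the points are given by \eqref{points} with
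\begin{equation}\label{radius}
r=\rho=\frac{|\ln\va|-\ln|\ln\va|}{m-n}+O(1).
\end{equation}
\end{theorem}

With three equations, the third component has a single bump at the
origin.

\begin{theorem}\label{main2}
Let $N=3$ and $\ell\ge2$. For all sufficiently small $\va>0$, system
\eqref{eq} has a solution $(u^\va,v^\va,\omega^\va)$ satisfying
\eqref{shape} and $\omega^\va\sim U$. The radii are given by
\eqref{radius} if $\ell>2$, and by $r=\rho=|\ln\va|-\ln|\ln\va|+O(1)$
if $\ell=2$.
\end{theorem}

\begin{remark}\label{misprint}
These are Theorems 1.1 and 1.2 of \cite{LP}, with one misprint
corrected. In the arXiv version of \cite{LP}, the coefficient of
$|\ln\va|$ in \eqref{radius} is printed as $m/(m-n)$. That number
belongs to the side $mr$ of the polygon. Indeed, Section 3 of \cite{LP}
finds $r$ and $\rho$ in an interval whose endpoints are both
$(1+o(1))|\ln\va|/(m-n)$. The two coefficients agree only for $\ell=6$,
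and we prove in Appendix~\ref{appB} that no coefficient other than ours
can occur.
\end{remark}

\begin{remark}
The conclusions are somewhat sharper than in \cite{LP}, where the radii
are stated up to $o(|\ln\va|)$ and the symmetry is
$u^\va\sim v^\va(T\cdot)$. On the other hand, our proof uses that the
nonlinearity is a polynomial. We do not treat the general powers
mentioned in a remark of \cite{LP}.
\end{remark}

Let us describe the proof. The radius is determined by the attraction
between bumps of the same component, of size $e^{-mr}/r$, and the
repulsion between bumps of different components, of size
$\va e^{-nr}$. Both are much smaller than $\va^2$, the error in the
energy produced by a plain sum of ground states. To get around this,
Lin and Peng refine an idea of \cite{ACR}: they expand a one-bump
solution to fourth order in $\va$ and glue copies of it.

We instead write the solution as an \emph{exact} sum of unknown
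profiles, one for each bump, and assign each monomial in the cube of
this sum to a profile that divides it. Every profile then solves
\eqref{eq} with an additional potential, which is small in $L^\infty$.
This has two consequences. First, we only need the linearization at a
single ground state, and no uniform estimate for a multi-bump operator.
Second, when the equation of a profile is tested with the gradient of
that profile, all terms of \eqref{eq} cancel by translation invariance.
The terms of order $\va^2$ thus never have to be computed, and
first-order information on the profiles is enough. Symmetry leaves one
equation for $r$, which we solve by a change of sign.

Several ingredients are borrowed. The configuration is that of
\cite{LP}, and the role of the small tail that a bump induces in the
other components comes from \cite{ACR,LP}. Components that are rotations
of one another appear in \cite{PV,CP}. Exponential weights and balancing
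of forces are used for the scalar equation in \cite{MPW,AMPW}. Replacing
one equation by a system for localized pieces is familiar from Lin's
method \cite{L} and from gluing with cut-off functions \cite{DKW}, and
Lemma~\ref{linear} is E.~Schmidt's classical device of adding a
projection. What we add is the algebraic splitting \eqref{split} and the
exact formula \eqref{identity} to which it leads. No result of
\cite{LP} or \cite{ACR} is used.

The plan is the following. In Section~\ref{s2} we solve the equations
for the profiles up to the translation modes, for an arbitrary
configuration of distant points. Theorems~\ref{main} and~\ref{main2} are
proved in Sections~\ref{s3} and~\ref{s4}. Appendix~\ref{appA} contains
the expansion of the forces. Appendix~\ref{appB} serves only to justify
Remark~\ref{misprint}.

\section{An approximate solution}\label{s2}

Products and powers of vectors in $\R^N$ are taken componentwise. Let
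$M$ be the symmetric $N\times N$ matrix with zeros on the diagonal and
ones elsewhere. Then \eqref{eq} reads $-\Delta u+u+\va Mu=u^3$.

Fix $\alpha\in(\frac12,1)$, to be chosen later. Let $X$ be the Banach
space of continuous functions $f$ on $\R^3$ such that
$e^{\alpha|x|}f(x)\to0$ at infinity, with the norm
$$
\|f\|=\sup_x e^{\alpha|x|}|f(x)|.
$$
For a finite family of functions, $\|\cdot\|$ is the largest of their
norms. The translate $f(\cdot-\xi)\in X$ depends continuously on $\xi$
and has norm at most $e^{\alpha|\xi|}\|f\|$. By the triangle inequality,
\begin{equation}\label{overlap}
|f(x-\xi)\,g(x-\xi')|\le\|f\|\,\|g\|\,e^{-\alpha|\xi-\xi'|}.
\end{equation}
The operator $G=(-\Delta+1)^{-1}$ is convolution with
$e^{-|x|}/(4\pi|x|)$. This kernel and its gradient are integrable
against $e^{\alpha|x|}$, so $G$ and $\nabla G$ are bounded on $X$. Also
$GX\subset H^2$, since $X\subset L^2$. Let $P$ be the $L^2$-orthogonal
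projection onto the span of $\partial_1U,\partial_2U,\partial_3U$. Note
that $PU=0$.

\begin{lemma}\label{linear}
The operator $Af=f-G(3U^2f-Pf)$ is invertible on $X$.
\end{lemma}

\begin{proof}
Let $\beta\in(\alpha,1)$. For $\|f\|\le1$, the function $G(3U^2f-Pf)$
and its gradient are bounded by $Ce^{-\beta|x|}$. By the
Arzel\`a--Ascoli theorem $I-A$ is compact, so it suffices to prove that
$A$ is injective. If $Af=0$, then $f\in H^2$ and $Lf+Pf=0$, where
$L=-\Delta+1-3U^2$. Since $L$ is self-adjoint, $PL=0$. Hence $Pf=0$ and
$Lf=0$, and \eqref{U} gives $f=Pf=0$.
\end{proof}

Now take distinct points $p_1,\dots,p_K\in\R^3$ and labels
$c_1,\dots,c_K\in\{1,\dots,N\}$. The bump at $p_i$ is to lie in the
component $c_i$. Let $B_i$ be the vector function with $U$ in the
component $c_i$ and zero in the others. Let $P_i$ act on vector
functions as $P$ in the component $c_i$ and as zero in the others. Set
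$$
d=\min_{i\ne j}|p_i-p_j|,\qquad \delta=\va+e^{-d/4}.
$$
In this section and in Appendix~\ref{appA}, constants depend only on
$\alpha$, $N$ and $K$.

We look for a solution in the form
\begin{equation}\label{sum}
u=\sum_{i=1}^Kw_i(\cdot-p_i),\qquad w_i=(w_{i,1},\dots,w_{i,N})\in X^N.
\end{equation}
Write $w_j^{(i)}=w_j(\cdot+p_i-p_j)$ for the $j$-th profile seen from
$p_i$, and define
$$
Q_i=3w_i\sum_{j\ne i}w_j^{(i)}
+\sum_{\substack{j,k\ne i\\ j\ne k}}w_j^{(i)}w_k^{(i)},
$$
where the last sum runs over ordered pairs. Expanding the cube of
\eqref{sum}, we obtain
\begin{equation}\label{split}
u^3=\sum_{i=1}^K\bigl(w_i^3+w_iQ_i\bigr)(\cdot-p_i).
\end{equation}
Consider the system
\begin{equation}\label{site}
-\Delta w_i+w_i+\va Mw_i+P_iw_i=w_i^3+w_iQ_i,\qquad i=1,\dots,K.
\end{equation}
By \eqref{split}, if $w=(w_i)$ solves \eqref{site} and $P_iw_i=0$ for
all $i$, then \eqref{sum} solves \eqref{eq}.

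\begin{proposition}\label{profiles}
There are $\eta,\delta_0>0$ such that, for $\va>0$ and $\delta<\delta_0$,
system \eqref{site} has exactly one solution with
$\max_i\|w_i-B_i\|\le\eta$. The functions $w_i,\nabla w_i$ depend
continuously in $X$ on $(p_1,\dots,p_K)$, and
\begin{gather}
\|w_i-B_i\|+\|\nabla(w_i-B_i)\|\le C\delta,\label{est1}\\
\|w_{i,c}+\va GU\|\le C\va\delta\qquad\text{for }c\ne c_i.\label{est2}
\end{gather}
\end{proposition}

\begin{proof}
Put $w_i=B_i+\varphi_i$. Let $A_i$ act as $A$ in the component $c_i$ and
as the identity in the others. Then \eqref{site} is equivalent to
\begin{equation}\label{fixed}
\varphi_i=A_i^{-1}GH_i(\varphi),\qquad
H_i(\varphi)=3B_i\varphi_i^2+\varphi_i^3-\va Mw_i+w_iQ_i.
\end{equation}
Each term of $Q_i$ is a product of two profiles with different centers.
By \eqref{overlap}, on the ball $\|\varphi\|\le\eta\le1$ the map
$\varphi\mapsto Q_i\in L^\infty$ is bounded by $Ce^{-\alpha d}\le C\delta$
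and has Lipschitz constant at most $C\delta$. Since
$\|fg\|\le\|f\|\,\|g\|_{L^\infty}$, on this ball we have
$$
\|H_i(\varphi)\|\le C(\|\varphi\|^2+\delta),\qquad
\|H_i(\varphi)-H_i(\varphi')\|\le C(\eta+\delta)\|\varphi-\varphi'\|.
$$
Choose $\eta$ small and then $\delta_0$ small. The right side of
\eqref{fixed} is then a contraction of the ball, uniformly in the
points, and it is continuous in the points. So it has a unique fixed
point, which is continuous in the points and satisfies
$\|\varphi\|\le C\delta$. The assertions on the gradient follow from
$\varphi_i=G\bigl(3B_i^2\varphi_i-P_i\varphi_i+H_i(\varphi)\bigr)$.

For $c\ne c_i$, the component $c$ of \eqref{site} is
$$
w_{i,c}=G\bigl[-\va(Mw_i)_c+w_{i,c}\,(w_{i,c}^2+Q_{i,c})\bigr].
$$
Here $\|(Mw_i)_c-U\|\le C\delta$ and
$\|w_{i,c}^2+Q_{i,c}\|_{L^\infty}\le C\delta$. Therefore
$\|w_{i,c}+\va GU\|\le C\delta(\va+\|w_{i,c}\|)$. For small $\delta_0$
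this gives first $\|w_{i,c}\|\le C\va$ and then \eqref{est2}.
\end{proof}

For this solution we define the \emph{force} at $p_i$ by
\begin{equation}\label{force}
F_i=-\sum_{c=1}^N\int_{\R^3}Q_{i,c}\,w_{i,c}\nabla w_{i,c}\in\R^3.
\end{equation}
It is a continuous function of the points.

\begin{lemma}\label{balance}
If $\delta_0$ is small enough, then $F_i=0$ if and only if $P_iw_i=0$.
In particular, \eqref{sum} solves \eqref{eq} when all forces vanish.
\end{lemma}

\begin{proof}
Since $M$ is symmetric, every $z\in H^2(\R^3;\R^N)$ satisfies
$$
\int_{\R^3}(-\Delta z+z+\va Mz-z^3)\cdot\partial_kz=0,\qquad k=1,2,3.
$$
Indeed, for $z\in C_0^\infty$ the integrand is a divergence, and the
general case follows by density. Write $Pw_{i,c_i}=\lambda\cdot\nabla U$
with $\lambda\in\R^3$. Testing \eqref{site} with $\partial_kw_i$ gives
\begin{equation}\label{identity}
F_i=-\int_{\R^3}(\lambda\cdot\nabla U)\,\nabla w_{i,c_i}.
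\end{equation}
By \eqref{est1}, the right side is
$-\|\partial_1U\|_{L^2}^2\,\lambda+O(\delta|\lambda|)$, which vanishes
only for $\lambda=0$.
\end{proof}

\section{Segregated vector solutions for two coupled equations}\label{s3}

Let $N=2$ and $\rho=r$. We take as points $p_i$ the $x^j$, with label
$1$, and the $y^j$, with label $2$. Let $\sigma$ be the number of points
$x^j$ at distance $mr$ from $x^1$, so that $\sigma=1$ for $\ell=2$ and
$\sigma=2$ otherwise. Set
$$
s=\va\,r\,e^{(m-n)r},\qquad
\mathcal D_\va=\Bigl\{r>0:\ \frac{\sigma}{2n}\le s\le\frac{2\sigma}{n}\Bigr\}.
$$
Since $s$ increases with $r$, the set $\mathcal D_\va$ is a compact
interval. On it $(m-n)r+\ln r=|\ln\va|+O(1)$, which implies
\eqref{radius}. Moreover $d=nr$, and for small $\va$
\begin{equation}\label{small}
\va\le Ce^{-(m-n)r},\qquad \delta\le Ce^{-\gamma r},\qquad
\gamma:=\min\{m-n,\,n/4\}.
\end{equation}
We fix $\alpha\in(\frac12,1)$ with $\gamma+\alpha m>m$. For small $\va$,
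the results of Section~\ref{s2} apply to every $r\in\mathcal D_\va$.
Theorem~\ref{main} will follow from the next statement.

\begin{proposition}\label{zero}
For all sufficiently small $\va>0$ there is $r\in\mathcal D_\va$ for
which all forces vanish.
\end{proposition}

We begin by observing that the profiles inherit the symmetries of any
labeled configuration.

\begin{lemma}\label{symmetry}
Suppose that $R\in O(3)$, a permutation $i\mapsto i'$ of
$\{1,\dots,K\}$ and a permutation $\tau$ of $\{1,\dots,N\}$ satisfy
$Rp_i=p_{i'}$ and $\tau(c_i)=c_{i'}$ for all $i$. Then
$$
w_{i',\tau(c)}(Rx)=w_{i,c}(x),\qquad F_{i'}=RF_i.
$$
\end{lemma}

\begin{proof}
The operators $\Delta$ and $P$ commute with $O(3)$, and $M$ commutes
with permutations of the components. Hence
$\tilde w_{i,c}(x)=w_{i',\tau(c)}(Rx)$ is again a solution of
\eqref{site} with $\max_i\|\tilde w_i-B_i\|\le\eta$. By uniqueness
$\tilde w=w$. A change of variables in \eqref{force} gives the second
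identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{zero}]
Apply Lemma~\ref{symmetry} to the reflections $x_2\mapsto-x_2$ and
$x_3\mapsto-x_3$, which preserve the labels. It shows that the force at
$x^1$ has the form $(f(r),0,0)$. Apply it next to $T$, which exchanges
the labels. It shows that every other force is a rotation of this one.
So we only need a zero of the continuous function $f$.

Proposition~\ref{expansion} and Lemma~\ref{asymptotics} in
Appendix~\ref{appA} give the following description of the force at
$x^1$. A point $p$ at distance $t$ from $x^1$ contributes the unit
vector $(x^1-p)/t$ multiplied by
$$
-a(1+o(1))\frac{e^{-t}}t\quad\text{if its label is }1,\qquad
\frac a2(1+o(1))\,\va e^{-t}\quad\text{otherwise},
$$
where $a>0$ is a constant. By \eqref{small} and the choice of $\alpha$,
the remainder is at most
$$
C\delta\bigl(e^{-\alpha mr}+\va e^{-\alpha nr}\bigr)
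\le Ce^{-(\gamma+\alpha m)r}=o\bigl(e^{-mr}/r\bigr).
$$
Since $p$ and $x^1$ lie on the circle of radius $r$, the first
coordinate of $(x^1-p)/t$ is $t/(2r)$. The nearest points with label $1$
are $\sigma$ points with $t=mr$, and the nearest with label $2$ are two
points with $t=nr$. The other points of each label contribute
exponentially less. Thus
$$
f(r)=\frac{an}2\,\va e^{-nr}-\frac{a\sigma}2\,\frac{e^{-mr}}r
+o\Bigl(\frac{e^{-mr}}r\Bigr)
=\frac{ae^{-mr}}{2r}\bigl(ns-\sigma+o(1)\bigr),
$$
uniformly on $\mathcal D_\va$ as $\va\to0^+$. At the endpoints of
$\mathcal D_\va$, the number $ns-\sigma$ equals $-\sigma/2$ and
$\sigma$. Hence $f$ changes sign, and has a zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $r$ from Proposition~\ref{zero}. By Lemma~\ref{balance}, the sum
\eqref{sum} is a solution $(u^\va,v^\va)$ of \eqref{eq}. By
\eqref{est1}, it differs from $\sum_iB_i(\cdot-p_i)$ by $O(\delta)=o(1)$
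in $H^1$ and in $L^\infty$. Lemma~\ref{symmetry} with $R=T$ gives
$v^\va(Tx)=u^\va(x)$, and \eqref{radius} holds because
$r\in\mathcal D_\va$.
\end{proof}

\section{Segregated solutions for three coupled equations}\label{s4}

\begin{proof}[Proof of Theorem~\ref{main2}]
Add the origin, with label $3$, to the configuration of
Section~\ref{s3}. Put $\nu=\min\{n,1\}$, so that $d=\nu r$ and $m>\nu$.
Since $n>1$ for $\ell=2$, $n=1$ for $\ell=3$ and $n<1$ for $\ell>3$, we
have
$$
ne^{-nr}+e^{-r}=(b+o(1))e^{-\nu r}\quad\text{as }r\to\infty,\qquad
b=\begin{cases}1,&\ell=2,\\ 2,&\ell=3,\\ n,&\ell>3.\end{cases}
$$
We now set $s=\va re^{(m-\nu)r}$ and let $\mathcal D_\va$ be the interval
on which $\sigma/(2b)\le s\le2\sigma/b$. Then \eqref{radius} and
\eqref{small} hold with $\nu$ in place of $n$, and we choose $\alpha$ as
before.

Lemma~\ref{symmetry} applies to the same three isometries, the label $3$
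being fixed. The force at the origin is invariant under $T$ and under
$x_3\mapsto-x_3$, so it is zero. The other forces are again rotations of
the force $(f(r),0,0)$ at $x^1$. The origin adds
$\frac a2(1+o(1))\va e^{-r}$ to $f(r)$, and the remainder is at most
$C\delta(e^{-\alpha mr}+\va e^{-\alpha\nu r})=o(e^{-mr}/r)$. Therefore
$$
f(r)=\frac{a\va}2\bigl(ne^{-nr}+e^{-r}\bigr)-\frac{a\sigma}2\,\frac{e^{-mr}}r
+o\Bigl(\frac{e^{-mr}}r\Bigr)
=\frac{ae^{-mr}}{2r}\bigl(bs-\sigma+o(1)\bigr),
$$
and $f$ has a zero in $\mathcal D_\va$. Lemma~\ref{balance},
estimate \eqref{est1} and Lemma~\ref{symmetry} give a solution with
\eqref{shape} and $\omega^\va\sim U$. Finally, $m-\nu$ equals $m-n$ for
$\ell>2$ and $1$ for $\ell=2$, which yields the stated radii.
\end{proof}

\appendix

\section{Force expansions}\label{appA}

The forces are described by two radial functions,
$$
\Phi=U^3*U=G(U^3*U^3),\qquad \Psi=U^3*GU=G\Phi,
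$$
where we have used $U=G(U^3)$. Put $\va_{ij}=1$ if $c_i=c_j$, and
$\va_{ij}=\va$ otherwise.

\begin{proposition}\label{expansion}
In the setting of Proposition~\ref{profiles},
$$
F_i=\sum_{\substack{j\ne i\\ c_j=c_i}}\nabla\Phi(p_i-p_j)
-\va\sum_{c_j\ne c_i}\nabla\Psi(p_i-p_j)
+O\Bigl(\delta\sum_{j\ne i}\va_{ij}e^{-\alpha|p_i-p_j|}\Bigr).
$$
\end{proposition}

\begin{proof}
Fix $i$ and write $E_j=\va_{ij}e^{-\alpha|p_i-p_j|}$. If $c_i\ne c_j$,
every index $c$ differs from at least one of $c_i,c_j$. So \eqref{est1},
\eqref{est2} and \eqref{overlap} give
\begin{equation}\label{pair}
|w_{i,c}\,w_{j,c}^{(i)}|\le CE_j\qquad\text{for all $c$ and all }j\ne i.
\end{equation}
Insert the definition of $Q_i$ in \eqref{force}. Three kinds of terms
occur.

The terms with three different profiles are bounded, by \eqref{pair}, by
$$
CE_j\int_{\R^3}|\nabla w_{i,c}|\,|w_{k,c}^{(i)}|
\le CE_j\,e^{-\alpha d/2}\int_{\R^3}e^{-\alpha|x|/2}\le C\delta E_j.
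$$

The terms $-3\int w_{i,c}^2w_{j,c}^{(i)}\nabla w_{i,c}$ with $c\ne c_i$
are bounded, again by \eqref{pair}, by
$CE_j\int|w_{i,c}||\nabla w_{i,c}|\le C\delta E_j$.

There remain the same terms with $c=c_i$. Let $V=U$ if $c_j=c_i$, and
$V=-\va GU$ otherwise. By \eqref{est1} and \eqref{est2},
$$
\|w_{j,c}-V\|\le C\delta\va_{ij},\qquad
|3w_{i,c}^2\nabla w_{i,c}-\nabla(U^3)|\le C\delta e^{-3\alpha|x|}.
$$
Since
$\int e^{-3\alpha|x|}e^{-\alpha|x+p_i-p_j|}\,dx\le Ce^{-\alpha|p_i-p_j|}$
and $U$, $V$ are even, such a term equals
$$
-\int_{\R^3}\nabla(U^3)(x)\,V(x+p_i-p_j)\,dx+O(\delta E_j)
=\nabla(U^3*V)(p_i-p_j)+O(\delta E_j).
$$
Summing over $j$ proves the proposition.
\end{proof}

\begin{lemma}\label{asymptotics}
There is $a>0$ such that, as $t=|x|\to\infty$,
$$
\Phi'(t)=-a(1+o(1))\frac{e^{-t}}t,\qquad
\Psi'(t)=-\frac a2(1+o(1))e^{-t}.
$$
\end{lemma}

\begin{proof}
Let $g$ be radial, continuous and exponentially decaying. Then
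$h(t)=t\,(Gg)(t)$ is the bounded solution of $-h''+h=tg$ with $h(0)=0$.
Hence
$$
h=e^{-t}I+J\sinh t,\qquad h'=-e^{-t}I+J\cosh t,\qquad
(Gg)'=\frac{h'}t-\frac h{t^2},
$$
where
$$
I(t)=\int_0^tz\,g(z)\sinh z\,dz,\qquad J(t)=\int_t^\infty z\,g(z)e^{-z}\,dz.
$$
For $g=U^3*U^3$ we have $0<g\le Ce^{-2t}$. So $I$ tends to a limit
$a\in(0,\infty)$, and $J=O(te^{-3t})$. This gives the formula for
$\Phi'$, and also $t\Phi(t)=(a+o(1))e^{-t}$. For $g=\Phi$ it follows
that $I=(\frac a2+o(1))t$ and $J=O(e^{-2t})$. This gives the formula for
$\Psi'$.
\end{proof}

\section{The coefficient of the radius}\label{appB}

This appendix is not needed for Theorems~\ref{main} and~\ref{main2}. It
shows that the correction in Remark~\ref{misprint} cannot be avoided.
Let $p_i$ run through the labeled points $x^j,y^j$ of \eqref{points},
together with the origin if $N=3$. Put $\nu=n$ if $N=2$, and
$\nu=\min\{n,1\}$ if $N=3$.

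\begin{proposition}
Suppose that, along a sequence $\va\to0^+$, both $r/|\ln\va|$ and
$\rho/|\ln\va|$ tend to $\kappa>0$, and that \eqref{eq} has solutions
$u$ for which $D=u-\sum_iB_i(\cdot-p_i)$ tends to zero in $L^\infty$ or
in $H^1$. Then $\kappa=1/(m-\nu)$.
\end{proposition}

\begin{proof}
We have $D=G\bigl(u^3-\sum_iB_i^3(\cdot-p_i)-\va Mu\bigr)$. If $D\to0$
in $H^1$, the argument of $G$ tends to zero in $L^2$, so $D\to0$ in
$H^2\subset L^\infty$. Thus $\|D\|_{L^\infty}\to0$ in both cases. Put
$\gamma=\min\{1,\kappa\nu/4\}$ and choose $\alpha$ with
$(1-\alpha)\kappa m<\gamma$.

We first show that $u$ arises from the construction of
Section~\ref{s2}. With $S=\sum_iw_i(\cdot-p_i)$, consider
\begin{equation}\label{converse}
-\Delta w_i+w_i+\va Mw_i=w_i^3+w_iQ_i+3B_i^2\,(u-S)(\cdot+p_i).
\end{equation}
For $w_i=B_i+\varphi_i$ the terms $3B_i^2\varphi_i$ cancel, and
\eqref{converse} becomes
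$$
\varphi_i=G\Bigl[H_i(\varphi)
+3B_i^2\Bigl(D(\cdot+p_i)-\sum_{j\ne i}\varphi_j^{(i)}\Bigr)\Bigr].
$$
Here $\|B_i^2D(\cdot+p_i)\|=o(1)$, and
$\|B_i^2\varphi_j^{(i)}\|\le C\delta\|\varphi_j\|$ by \eqref{overlap}.
As in Proposition~\ref{profiles}, a contraction gives a solution with
$\|\varphi\|=o(1)$. Translate the equations \eqref{converse}, add them,
and subtract the sum from \eqref{eq}. By \eqref{split},
$$
u-S=G\Bigl[\Bigl(u^2+uS+S^2-3\sum_iB_i^2(\cdot-p_i)\Bigr)(u-S)-\va M(u-S)\Bigr].
$$
The coefficients of $u-S$ on the right are $o(1)$ in $L^\infty$, and $G$
is bounded on $L^\infty$. Hence $u=S$, and $w$ solves \eqref{site} with
the terms $P_iw_i$ omitted.

This last system is unchanged when $(w_i,p_i)$ is replaced by
$(w_i(\cdot+\xi_i),p_i+\xi_i)$. The map
$(\xi,g)\mapsto\int g(x)\nabla U(x-\xi)\,dx$ is $C^1$ on $\R^3\times X$
and vanishes at $(0,U)$, where its $\xi$-derivative is
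$\|\partial_1U\|_{L^2}^2$ times the identity. By the implicit function
theorem we can choose $\xi_i=o(1)$ so that, after the replacement,
$P_iw_i=0$. Then $w$ is the solution of Proposition~\ref{profiles} for
the new points, and all forces vanish by Lemma~\ref{balance}.

Finally, take the first coordinate in Proposition~\ref{expansion} at the
point $p_i$ near $x^1$. The first coordinate of each unit vector
$(p_i-p_j)/|p_i-p_j|$ has a positive limit. By Lemma~\ref{asymptotics},
the two sums contribute $-\va^{\kappa m+o(1)}$ and
$\va^{1+\kappa\nu+o(1)}$. The remainder is at most
$\va^{\gamma+o(1)}(\va^{\alpha\kappa m}+\va^{1+\alpha\kappa\nu})$, which
by the choice of $\alpha$ is negligible compared with the larger of the
two. Since the total is zero, $\kappa m=1+\kappa\nu$.
\end{proof}

\end{document}
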